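# A short proof that stable phase retrieval from operator measurements forces p = 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Needell, Plan, Szczepanski and Yılmaz proved that in infinite dimensions a $p$-Bessel system of operators can do stable phase retrieval only if $p=4$, and never if all the operators are semidefinite. We prove both statements together, using three orthonormal vectors and the triangle inequality. No Banach space theory is needed. We also construct stable systems of each fixed rank with no loss in the constants, and answer their question about unsigned measurements in infinite dimensions.

## 1. The theorem and earlier work

Let $H$ be a separable infinite-dimensional Hilbert space, real or complex. Let $2\le p<\infty$ and put $q=p/2$. Given a finite or countable family $(A_j)_{j\in J}$ of bounded operators on $H$, set
$$\beta_j(f)=\langle A_jf,f\rangle,\qquad \alpha_j(f)=\beta_j(f)/|\beta_j(f)|^{1/2},$$
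with $0/0=0$. Thus $\beta_j=\alpha_j|\alpha_j|$. Write $\beta=(\beta_j)_{j\in J}$ and $\alpha=(\alpha_j)_{j\in J}$. The family is *$p$-Bessel* if, for some $K<\infty$,
$$\|\beta(f)\|_q\le K\|f\|^2\qquad(f\in H).$$

Let $d_-(f,h)$ and $d_+(f,h)$ be the minimum and maximum of $\|f-\theta h\|$ over $|\theta|=1$, so that
$$d_\pm(f,h)^2=\|f\|^2+\|h\|^2\pm2|\langle f,h\rangle|.$$
The family does *$(p,\alpha)$-SPR*, respectively *$(p,\beta)$-SPR*, with constant $C$ if for all $f,h\in H$
$$d_-(f,h)\le C\|\alpha(f)-\alpha(h)\|_p,\tag{A}$$
respectively
$$d_-(f,h)\,d_+(f,h)\le C\|\beta(f)-\beta(h)\|_q.\tag{B}$$
Here SPR stands for stable phase retrieval.

The main theorem of Needell, Plan, Szczepanski and Yılmaz is the following. It extends the instability theorem for frames of Cahill, Casazza and Daubechies [2].

**Theorem 1** ([6, Theorems 1.4 and 1.5]). *If a $p$-Bessel system on $H$ does $(p,\alpha)$-SPR or $(p,\beta)$-SPR, then $p=4$ and the operators are not all semidefinite.*

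### The known proof

The only earlier proof I know is that of [6]. It shows that (B) implies (A), disposes of finite $J$, and builds from (A) an embedding of a Hilbert space into $\ell_q$. After passing from complex to real scalars, it quotes the classical theorem that no such embedding exists for $q\ne2$ [1, Corollary 2.1.6]. The semidefinite case has a separate proof, by reduction to positive operators and operator square roots.

The textbook proof of the quoted theorem uses basic sequences and the Bessaga–Pełczyński selection principle. Fabian [4], following Fabian and Zizler [5], replaced these by Stegall's variational principle. For $q<2$ one can also use Delpech's short proof of Pitt's theorem [3], which works with weakly null sequences.

### What is new

Section 2 obtains $p\ge4$, $p\le4$ and the semidefinite obstruction from one choice of a vector orthogonal to finitely many given vectors. The non-embedding theorem is replaced by one application of the triangle inequality on each side, and operator square roots are replaced by the parallelogram law. There are no basic sequences, variational principles, weak limits or subsequences. The implication from (B) to (A) is not needed, and neither finite $J$ nor complex scalars is a separate case.

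Three ingredients are borrowed. The linear map $T$ below is from [6]. Choosing a vector that finitely many measurements cannot detect is the device used for frames in [2], and for finite and semidefinite systems in [6]. Comparing powers of $t$ near an extremal vector is the idea behind [3, 4, 5]. The observation here is that the vector that handles the semidefinite case also determines the exponent.

Two further results follow the main proof, which does not depend on them.

- Theorem 2 reproves the existence of stable systems at $p=4$ [6, Proposition 1.6 and Theorem 1.7], and removes the $\varepsilon$-loss in the constants for rank $r$.
- Theorem 3 answers [6, Question 4.5] in the negative.

No result from the references is used in any proof.

## 2. Proof of Theorem 1

**Setup.** Fix a unit vector $u$ and consider the real-linear map
$$Tv=\beta(u+v)-\beta(u-v)=2\big(\langle A_ju,v\rangle+\langle A_jv,u\rangle\big)_{j\in J}.$$
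Let $a$ and $b$ be the infimum and supremum of $\|Tv\|_q$ over unit vectors $v\perp u$. The Bessel condition gives $b\le4K$.

For such $v$ we have $d_\pm(u+v,u-v)=2$. Hence (B) gives $a\ge4/C$, and (A) gives $a\ge1/C^2$ by the scalar inequality
$$|x-y|^2\le4|\Delta|,\qquad\text{where }\Delta=x|x|-y|y|.$$
To check this inequality, assume $|x|\ge|y|$ and write
$$|x|(x-y)=\Delta-y(|x|-|y|).\tag{1}$$
The last term has modulus at most $|x|^2-|y|^2\le|\Delta|$, so $|x-y|^2\le2|x||x-y|\le4|\Delta|$.

In either case, $0<a\le b<\infty$.

**The third vector.** Let $v\perp u$ be any unit vector and let $t>0$. Choose a finite set $F\subseteq J$ such that
$$\|(Tv)'\|_q\le at/3\quad\text{and}\quad\|\beta(u)'\|_q\le at/3,$$
where a prime means that the coordinates in $F$ are set to zero. Choose a unit vector $w$ orthogonal to $u$, to $v$, and to $A_ju$ and $A_j^*u$ for $j\in F$. Then $Tw$ vanishes on $F$, and $a\le\|Tw\|_q\le b$.

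**The exponent.** Since $Tw$ vanishes on $F$,
$$\|T(v+tw)\|_q^q-\|Tv\|_q^q=\|(Tv)'+tTw\|_q^q-\|(Tv)'\|_q^q.$$
By the triangle inequality, $2at/3\le\|(Tv)'+tTw\|_q\le2bt$. As $q\ge1$, it follows that
$$(at/3)^q\le\|T(v+tw)\|_q^q-\|Tv\|_q^q\le(2bt)^q.$$
The vector $v+tw$ is orthogonal to $u$ and has norm $(1+t^2)^{1/2}$. Therefore
$$\|Tv\|_q^q+(at/3)^q\le b^q(1+t^2)^{q/2},\qquad a^q(1+t^2)^{q/2}\le\|Tv\|_q^q+(2bt)^q.$$
These inequalities no longer involve $F$ or $w$. Take the supremum over $v$ in the first and the infimum in the second:
$$\Big(\frac a{3b}\Big)^q\,t^q\;\le\;(1+t^2)^{q/2}-1\;\le\;\Big(\frac{2b}a\Big)^q\,t^q\qquad(t>0).$$
The middle term is asymptotic to $qt^2/2$ as $t\to0$. Hence $q=2$, that is, $p=4$.

**Semidefinite operators.** If every $A_j$ is semidefinite, then each function $\beta_j$ has constant sign. So, coordinatewise,
$$|tTw|=|\beta(u+tw)-\beta(u-tw)|\le|\beta(u+tw)+\beta(u-tw)|=2|\beta(u)+t^2\beta(w)|.$$
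Taking norms outside $F$ gives $at\le2at/3+2Kt^2$, which is false for small $t$. ∎

## 3. Stable systems at p = 4

**Theorem 2.** *For each integer $r\ge1$ there is a $4$-Bessel system on $H$, consisting of operators of rank exactly $r$, that does $(4,\beta)$-SPR with constant $\sqrt2$ and $(4,\alpha)$-SPR with constant $2$. For $r\ge2$ the operators can be taken self-adjoint.*

For self-adjoint operators of rank exactly $r\ge2$, a perturbation argument in [6] gives the constants $\sqrt2/(1-\varepsilon)$ and $2\sqrt{1+\varepsilon}/(1-\varepsilon)$. We replace the perturbation by a sum over signs. The first part of the proof and the case $r=1$ follow [6].

*Proof.* Write $ff^*$ for the operator $x\mapsto\langle x,f\rangle f$. Suppose that
$$\sum_j|\operatorname{tr}(A_jX)|^2=\|X\|_{\rm HS}^2\quad\text{for all self-adjoint $X$ of finite rank}.\tag{2}$$
Taking $X=ff^*$ gives $\|\beta(f)\|_2=\|f\|^2$. So the system is $4$-Bessel and $\|\alpha(f)\|_4=\|f\|$. Taking $X=ff^*-hh^*$, and writing $d_\pm=d_\pm(f,h)$, gives
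$$(d_-d_+)^2=(\|f\|^2+\|h\|^2)^2-4|\langle f,h\rangle|^2\le2\big(\|f\|^4+\|h\|^4-2|\langle f,h\rangle|^2\big)=2\|\beta(f)-\beta(h)\|_2^2.$$
This is (B) with $C=\sqrt2$.

By (1), $|\Delta|\le(|x|+|y|)|x-y|$. The Cauchy–Schwarz inequality then gives
$$\|\beta(f)-\beta(h)\|_2\le(\|f\|+\|h\|)\,\|\alpha(f)-\alpha(h)\|_4\le\sqrt2\,d_+\|\alpha(f)-\alpha(h)\|_4.$$
Cancelling $d_+$, which vanishes only if $f=h=0$, gives (A) with $C=2$.

It remains to arrange (2). Fix an orthonormal basis $(e_n)$ and put $E_{mn}x=\langle x,e_n\rangle e_m$. The family $(E_{mn})_{m,n}$ satisfies (2), which settles $r=1$.

The standard self-adjoint basis also satisfies (2). It consists of
$$E_{nn},\qquad\frac{E_{mn}+E_{nm}}{\sqrt2},\qquad\frac{i(E_{mn}-E_{nm})}{\sqrt2}\qquad(m<n),$$
with the last type omitted in the real case.

For $r\ge2$, enumerate this basis and partition it into finite groups as follows. Take the first unused element. Join to it unused elements $E_{kk}$, with $k$ different from its indices, until the ranks add up to $r$. Repeat. Infinitely many $E_{kk}$ remain at each stage, and every element is eventually used.

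Replace each group $\{S_1,\dots,S_s\}$ by the $2^s$ operators
$$2^{-s/2}(\pm S_1\pm\dots\pm S_s).$$
These are self-adjoint. They have rank $r$ because the $S_i$ act on disjoint sets of coordinates. The cross terms cancel on summing over signs, so (2) is preserved. ∎

## 4. Unsigned measurements

Define $(p,|\alpha|)$-SPR and $(p,|\beta|)$-SPR by replacing $\alpha$ and $\beta$ in (A) and (B) by their coordinatewise moduli. Question 4.5 of [6] asks whether a $4$-Bessel system of indefinite operators can have either property. The last step of Section 2 extends to show that it cannot.

**Theorem 3.** *For $2\le p<\infty$, no $p$-Bessel system on $H$ does $(p,|\alpha|)$-SPR or $(p,|\beta|)$-SPR.*

*Proof.* Fix a unit vector $u$ and an integer $N\ge1$, and define $T$ as before. Choose a finite $F$ with $\|\beta(u)'\|_q\le4^{-N}N^{-2}$. Choose a unit vector $w$ orthogonal to $u$ and to $A_ju$ and $A_j^*u$ for $j\in F$.

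For $2^{-N}\le t\le1$, put $f=u+tw$ and $h=u-tw$. Then $d_-(f,h)=2t$ and $d_+(f,h)=2$. Moreover,
$$\beta_j(u\pm tw)=\beta_j(u)+t^2(c_j\pm z_j/t),\qquad c_j=\beta_j(w),\quad z_j=\tfrac12(Tw)_j.\tag{3}$$
In particular, the measurements of $f$ and $h$ agree on $F$.

*The map $|\beta|$.* Using $\big||x|-|y|\big|\le|x+y|$ outside $F$, we get
$$\big\||\beta(f)|-|\beta(h)|\big\|_q\le2\|\beta(u)'\|_q+2Kt^2\le2(1+K)t^2.$$
Since $d_-d_+=4t$, taking $t=2^{-N}$ and $N\to\infty$ rules out $(p,|\beta|)$-SPR.

*The map $|\alpha|$.* Here we choose $t$ by pigeonholing. Put
$$\psi(c,z)=\big||c+z|^{1/2}-|c-z|^{1/2}\big|.$$
This vanishes if $cz=0$. Otherwise,
$$\psi(c,z)=\frac{\big||c+z|-|c-z|\big|}{|c+z|^{1/2}+|c-z|^{1/2}}\le\frac{2\min(|c|,|z|)}{\max(|c|,|z|)^{1/2}}.$$
Since $p\ge2$, this gives $\psi(c,z)^p\le2^p|c|^q\min(|z/c|,|c/z|)$. Summing two geometric series, we obtain, for all $c$ and $z$,
$$\sum_{k=1}^N\psi(c,2^kz)^p\le4\cdot2^p|c|^q.$$
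Now $\sum_j|c_j|^q\le K^q$. Hence some $t=2^{-k}$ with $1\le k\le N$ satisfies
$$\Big(\sum_j\psi(c_j,z_j/t)^p\Big)^{1/p}\le2\,(4K^q/N)^{1/p}.$$
By (3) and the inequality $\big||x+y|^{1/2}-|y|^{1/2}\big|\le|x|^{1/2}$,
$$\big||\alpha_j(f)|-|\alpha_j(h)|\big|\le2|\beta_j(u)|^{1/2}+t\,\psi(c_j,z_j/t).$$
Take $\ell_p$ norms outside $F$ and use $\|\beta(u)'\|_q^{1/2}\le t/N$. This gives
$$\big\||\alpha(f)|-|\alpha(h)|\big\|_p\le2t\Big(\frac1N+\Big(\frac{4K^q}N\Big)^{1/p}\Big).$$
Since $d_-(f,h)=2t$ and $N$ is arbitrary, $(p,|\alpha|)$-SPR fails. ∎
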